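\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\Af}{\mathfrak A}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Boundary Harnack principles for operators of Kolmogorov type]{The Lipschitz domains in which the boundary Harnack principle holds for operators of Kolmogorov type with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
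We study non-negative solutions of
\[
\nabla_X\cdot(A(X,Y,t)\nabla_Xu)+X\cdot\nabla_Yu-\partial_tu=0
\]
in intrinsic Lipschitz domains $\{x_m>\psi(x,y,y_m,t)\}$. Litsg{\aa}rd and Nystr\"om proved a backward Harnack inequality, the H\"older continuity of quotients of solutions and the doubling property of parabolic measure when $A$ and $\psi$ are independent of $y_m$. We show that the assumption on $A$ is unnecessary, and that without an assumption on $\psi$ all three results are false, already for $A=I_m$. We then characterize, by a condition on admissible paths, the Lipschitz domains in which each of the three results holds for all uniformly elliptic $A$. A small one-sided $C^{1/3}$ bound for $\psi$ in $y_m$ is sufficient for a given ellipticity constant. No estimate depends on the smoothness of $A$.
\end{abstract}
\maketitle

\section{Introduction}

Kolmogorov's operator
\[
\K:=\Delta_X+X\cdot\nabla_Y-\partial_t,\qquad (X,Y,t)\in\R^m\times\R^m\times\R,
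\]
generates the motion of a particle with position $Y$ whose velocity $X$ is a Brownian motion \cite{K}. It is hypoelliptic \cite{H}, although it diffuses in only half of the space variables. Kinetic models such as the Landau equation lead to
\begin{equation}\label{op}
\LL:=\nabla_X\cdot(A(X,Y,t)\nabla_X)+X\cdot\nabla_Y-\partial_t,
\end{equation}
where the only quantitative information on the symmetric matrix $A$ is
\begin{equation}\label{ell}
\kappa^{-1}|\xi|^2\le A\xi\cdot\xi\le\kappa|\xi|^2 .
\end{equation}
Interior H\"older estimates and the Harnack inequality for such operators were proved in \cite{GIMV}; see also \cite{GM}.

This paper concerns the boundary behavior of solutions in domains
\begin{equation}\label{dom}
\Omega=\{(x,x_m,y,y_m,t)\mid x_m>\psi(x,y,y_m,t)\},
\end{equation}
where $X=(x,x_m)$, $Y=(y,y_m)$, and $\psi$ is Lipschitz in the sense dictated by $\K$. For uniformly parabolic equations, three central results in Lipschitz domains are the backward Harnack inequality, the H\"older continuity of quotients of positive solutions, and the doubling property of parabolic measure \cite{FGS,FS,FSY}. Building on \cite{CNP}, Nystr\"om and Polidoro \cite{NP} proved them for $\K$ when $\psi$ is independent of $y_m$. Litsg{\aa}rd and Nystr\"om \cite{LN} extended them to $\LL$ when both $A$ and $\psi$ are independent of $y_m$. Recently Nystr\"om \cite{N} proved the H\"older continuity of quotients for $\K$ when the $C^{1/3}$ seminorm of $\psi$ in $y_m$ is small. His proof passes to a $y_m$-independent blow-up and then uses the invariance of $\K$ under translations in $y_m$, which is not available for variable $A$. Domains bounded in the $Y$ variables behave differently and are treated in \cite{KW}.

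The natural question is whether the three results hold for every $\LL$ in every Lipschitz domain. We show that they do not, and we determine the domains in which they hold for every $\LL$. The obstruction is easy to describe. A trajectory in $\Omega$ satisfies $\dot y_m=x_m>\psi$. Since $\psi$ is only $C^{1/3}$ in $y_m$, the equation $\dot y_m=\psi$ may have many solutions issuing from one boundary point. The region between them can be reached from just after that point in time, but not from just before it. This resembles the causal bubbles of Lorentzian metrics of low regularity \cite{CG}. What matters is the cost of remaining in such a region, and we measure it by an action of quasihyperbolic type.

Our main tool is a converse to the Harnack inequality: with exponentially high probability, the diffusion generated by $\LL$ only visits points which can be reached by a path of small action. It replaces translation invariance in $y_m$, and it is used for both directions of the characterization.

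As in \cite{LN}, we assume throughout that $A$ is smooth and equal to $I_m$ outside a compact set. Neither assumption enters any constant. We write $\Af(\kappa)$ for the class of such symmetric matrices satisfying \eqref{ell}.

\section{Preliminaries}

\subsection{Group law and metric}
Points of $\R^{2m+1}$ are written $z=(X,Y,t)$, $t_z$ is the time coordinate of $z$, and $\ee=(0,\dots,0,1)\in\R^m$. The class of operators \eqref{op} with $A\in\Af(\kappa)$ is invariant under the dilations $z\mapsto(rX,r^3Y,r^2t)$ and under left translations for the law
\[
(\tilde X,\tilde Y,\tilde t)\circ(X,Y,t)=(\tilde X+X,\tilde Y+Y-t\tilde X,\tilde t+t).
\]
Put $\|z\|=\max\{|X|,|Y|^{1/3},|t|^{1/2}\}$, $d(z,w)=\|z^{-1}\circ w\|$, $Q_r(z)=\{w\mid d(z,w)<r\}$ and $Q_r=Q_r(0)$. Then $d$ satisfies the triangle inequality, and $d(w,z)\le2d(z,w)$. For a proper open subset $U$ let $\delta_U(z)=\sup\{r\mid Q_r(z)\subset U\}$, so that
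\begin{equation}\label{lipd}
|\delta_U(z)-\delta_U(w)|\le2d(z,w).
\end{equation}

\subsection{Geometry}
Let $[z]=|x|+|y|^{1/3}+|y_m|^{1/3}+|t|^{1/2}$. The domain \eqref{dom} is a \emph{Lipschitz domain with constant} $M$ if $|x_m|\le M[z]$ whenever $z=p^{-1}\circ p'$ with $p,p'\in\partial\Omega$. This is the definition in \cite{LN}, and it is invariant under dilations and left translations. For $p\in\partial\Omega$ it gives
\begin{equation}\label{cone}
p\circ z\in\Omega\ \text{ if }x_m>M[z],\qquad p\circ z\notin\overline\Omega\ \text{ if }x_m<-M[z].
\end{equation}
We write $\delta=\delta_\Omega$ and $\Delta_r(p)=\partial\Omega\cap Q_r(p)$. By \eqref{cone}, $\delta$ is comparable to the height $h:=x_m-\psi$. The point $z\circ(-h(z)\ee,0,0)\in\partial\Omega$ is called the \emph{projection} of $z$.

Fix $\Lambda=\Lambda(M)$ with $\Lambda^{2/3}\ge20(M+1)$. The reference points at $p\in\partial\Omega$ are
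\[
A^\pm_\rho(p)=p\circ(\Lambda\rho\ee,\mp\tfrac23\Lambda\rho^3\ee,\pm\rho^2),\qquad A_\rho(p)=p\circ(\Lambda\rho\ee,0,0).
\]
At these points $\delta$ is comparable to $\rho$, and $\delta\le 2\Lambda\rho$. We omit $p$ when $p=0$.

The map $\iota(X,Y,t)=(X,-Y,-t)$ is a group automorphism preserving $\|\cdot\|$. It interchanges $A_\rho^+$ and $A_\rho^-$, and it transforms the adjoint $\LL^*$ into an operator of the form \eqref{op}. We put $\Omega^*=\iota(\Omega)$. This is again a Lipschitz domain with constant $M$.

\subsection{Admissible paths and their action}
A path $\gamma(s)=(X(s),Y(s),t_0-s)$, $0\le s\le T$, is \emph{admissible} if $X\in H^1$ and $\dot Y=X$. If it lies in $U$, its \emph{action} is
\[
S_U(\gamma)=\int_0^T\bigl(|\dot X(s)|^2+\delta_U(\gamma(s))^{-2}\bigr)\dd s .
\]
We write $S=S_\Omega$. Let $k(z,w)\in[0,\infty]$ be the infimum of $S(\gamma)$ over admissible paths in $\Omega$ from $z$ to $w$. The function $k$ depends only on $\Omega$, is invariant under dilations and left translations, and satisfies the triangle inequality. It is not symmetric.

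\subsection{Solutions and the diffusion}
Weak solutions of $\LL u=0$ are smooth by \cite{H}, and we call them solutions. Let $Z_s=(X_s,Y_s,t-s)$ be the diffusion generated by $\LL$, let $\Pb_z$ be its law when $Z_0=z$, and let $\tau_U$ be the exit time from $U$. We use two standard facts. If $u$ is a solution in $U$, then $u(Z_s)$ is a local martingale up to $\tau_U$. A bounded Borel function which has the mean value property for $Z$ in $U$, such as the probability of hitting a set disjoint from $U$, is a solution in $U$. The parabolic measure $\omega(z,\cdot)$ is the law of $Z_{\tau_\Omega}$ under $\Pb_z$.

For $p\in\partial\Omega$, let $\PP(p,r)$ be the set of non-negative solutions in $\Omega\cap Q_{4\Lambda r}(p)$ which vanish continuously on $\Delta_{4\Lambda r}(p)$. For $H\ge1$, let $\PP_H(p,r)$ consist of those $u\in\PP(p,r)$ with
\[
0<u(A_r^+(p))\le Hu(A_r^-(p)).
\]

\section{Statement of main results}

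Fix $r_0\in(0,\infty]$. We consider three properties of the pair $(\Omega,\LL)$. In each of them $p\in\partial\Omega$ and $0<r<r_0$ are arbitrary, and the constants do not depend on $p$ or $r$.

\smallskip\noindent
\textbf{(B)} For every $H$ there is $C_H$ such that all $u\in\PP_H(p,r)$ satisfy
\[
u(A^+_\rho(p))\le C_Hu(A^-_\rho(p)),\qquad0<\rho\le r .
\]
\textbf{(Q)} For every $H$ there are $C_H,\sigma_H>0$ such that all $u,v\in\PP_H(p,r)$ satisfy
\[
\Bigl|\frac{v(z)}{u(z)}-\frac{v(z')}{u(z')}\Bigr|\le C_H\Bigl(\frac{d(z,z')}r\Bigr)^{\sigma_H}\frac{v(A_r(p))}{u(A_r(p))},\qquad z,z'\in\Omega\cap Q_{r/C_H}(p).
\]
\textbf{(D)} There is $C$ such that
\[
\omega(A_r^+(p),\Delta_{2\rho}(p'))\le C\omega(A_r^+(p),\Delta_\rho(p')),\qquad p'\in\Delta_{r/C}(p),\quad0<\rho<r/C .
\]
These properties give the conclusions of Theorems 3.4, 3.5 and 3.6 in \cite{LN}; see Section \ref{s:cons}. We say that a property holds \emph{uniformly in} $\Af(\kappa)$ if it holds for all $A\in\Af(\kappa)$ with the same constants.

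\begin{definition}
Let $L\ge2$. The domain $\Omega$ satisfies $\mathrm E(L)$ if there are $R\ge L$ and $N\ge1$ such that
\[
k(A^+_\rho(p),q)\le L\log R\quad\Longrightarrow\quad k(A^-_\rho(p),q)\le N
\]
whenever $p\in\partial\Omega$, $0<\rho<r_0/N$, $q\in\Omega$ and $t_q=t_p-R\rho^2$.
\end{definition}

In words, a distant point which can be reached from $A^+_\rho(p)$ at logarithmic cost can also be reached from $A^-_\rho(p)$.

\begin{theorem}\label{T1}
Let $\Omega$ be a Lipschitz domain with constant $M$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ satisfies $\mathrm E(L)$ for every $L\ge2$.
\item[(ii)] For every $\kappa$, \textup{(B)} holds in $\Omega$ uniformly in $\Af(\kappa)$.
\item[(iii)] For every $\kappa$, \textup{(Q)} holds in $\Omega$ uniformly in $\Af(\kappa)$.
\item[(iv)] For every $\kappa$, \textup{(D)} holds in $\Omega^*$ uniformly in $\Af(\kappa)$.
\end{enumerate}
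Moreover, there is $L_0=L_0(m,\kappa,M)$ such that $\mathrm E(L_0)$ implies \textup{(B)} and \textup{(Q)} in $\Omega$, and \textup{(D)} in $\Omega^*$, for all $A\in\Af(\kappa)$. The constants then depend only on $m,\kappa,M,H$ and the numbers $R,N$ in $\mathrm E(L_0)$.
\end{theorem}

\begin{theorem}\label{T2}
There is $\mu_0=\mu_0(m,\kappa,M)>0$ such that the following holds for every Lipschitz domain with constant $M$ and every $A\in\Af(\kappa)$. If
\begin{equation}\label{one}
\psi(x,y,y_m+s,t)-\psi(x,y,y_m,t)\le\mu s^{1/3}\qquad\text{for all }(x,y,y_m,t)\text{ and }0<s<r_0^3
\end{equation}
with $\mu=\mu_0$, then \textup{(B)} and \textup{(Q)} hold. If the left-hand side of \eqref{one} is instead at least $-\mu_0s^{1/3}$, then \textup{(D)} holds. The constants depend only on $m,\kappa,M$ and, in \textup{(B)} and \textup{(Q)}, on $H$.
\end{theorem}

In particular, if $\psi$ is independent of $y_m$, then all three properties hold at all scales with no structural assumption on $A$. They hold at small scales if $\psi$ is uniformly $C^{a}$ in $y_m$ for some $a>1/3$. If $\psi$ is non-increasing in $y_m$, then (B) and (Q) hold with no smallness assumption. The proof of (B) and (Q) at $(p,r)$ only uses \eqref{one} inside $Q_{4\Lambda r}(p)$. Thus Theorem \ref{T2} extends the quotient estimate of \cite{N} to rough coefficients and to a one-sided hypothesis.

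\begin{theorem}\label{T3}
Let $m\ge1$. There is $\xi_0>0$ such that
\begin{equation}\label{psi}
\psi=(12y_m)^{1/3}\ \text{ for }y_m\ge0,\qquad\psi=-\xi_0|y_m|^{1/3}\ \text{ for }y_m<0
\end{equation}
defines a Lipschitz domain $\Omega$ with the following properties. There are non-negative solutions $U,V$ of $\K u=0$ in $\Omega$, vanishing continuously on $\Delta_1(0)$, such that for all small $\rho$
\[
C^{-1}\rho\le V(A^+_\rho)\le C\rho,\qquad0<V(A^-_\rho)\le C\rho^4,\qquad V(A_\rho)\le C\rho^4,
\]
and such that $(V+U)/V$ has no limit at $0$. For $\K$ and every $r_0$, \textup{(B)} and \textup{(Q)} fail in $\Omega$, and \textup{(D)} fails in $\Omega^*$.

Furthermore, for each $\kappa\ge1$, \textup{(B)} and \textup{(Q)} fail for some $A\in\Af(\kappa)$ in the domain defined by $\kappa^{-1/3}\psi$, which is Lipschitz with the same constant as $\Omega$.
\end{theorem}

So the smallness in Theorem \ref{T2} cannot be removed, and $\mu_0$ must depend on $\kappa$. The function \eqref{psi} is increasing. By Theorem \ref{T2}, (D) therefore holds in this $\Omega$, and (B) and (Q) hold in $\Omega^*$, for every operator. Hence the reflection in Theorem \ref{T1}(iv) is needed. We do not determine the best $\mu_0$, nor do we characterize the good domains for one fixed operator.

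\subsection{Structure of the paper}
Section \ref{s:basic} collects estimates valid in every Lipschitz domain. Section \ref{s:conv} contains the converse to the Harnack inequality. In Section \ref{s:back} we prove (B) under $\mathrm E(L_0)$, and in Section \ref{s:cons} we relate (B) to (Q) and (D). Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s:T1}, \ref{s:T2} and \ref{s:T3}.

\smallskip\noindent
\textbf{Convention concerning constants.} Unless we say otherwise, $c,C\ge1$ depend only on $m,\kappa,M$ and may change from line to line. We write $a\approx b$ if $C^{-1}\le a/b\le C$.

\section{Basic principles and estimates}\label{s:basic}

\subsection{Interior estimates}
We quote three results. The Harnack inequality \cite{GIMV,GM} gives $\eps_0=\eps_0(m,\kappa)\le1/64$ such that
\begin{equation}\label{har}
u(z\circ(X,Y,-s))\le Cu(z)\qquad\text{if }|X|^2\le\eps_0s,\quad|Y|^2\le\eps_0s^3,
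\end{equation}
for every non-negative solution in $Q_r(z)$, $4r^2=s/\eps_0$. By the same papers there is $\sigma_0=\sigma_0(m,\kappa)>0$ such that solutions in $Q_r(z)$ satisfy
\begin{equation}\label{hol}
|u(z')-u(z)|\le C(d(z,z')/r)^{\sigma_0}\sup_{Q_r(z)}|u|,\qquad z'\in Q_{r/2}(z).
\end{equation}
The fundamental solution $\Gamma$ is the transition density of $Z$. If $z^{-1}\circ w=(X,Y,-s)$, $s>0$, and $\Theta=|X|^2/s+|Y|^2/s^3$, then by \cite{LPP} and scaling
\begin{equation}\label{gauss}
C^{-1}s^{-2m}e^{-C\Theta}\le\Gamma(z,w)\le Cs^{-2m}e^{-\Theta/C}.
\end{equation}
The upper bound gives $\Pb_z(|X_s-X_0|\ge r/2)\le Ce^{-r^2/(Cs)}$. The strong Markov property, applied at the first time that $|X_{s'}-X_0|=r$, then yields
\begin{equation}\label{tail}
\Pb_z\Bigl(\sup_{s'\le s}|X_{s'}-X_0|\ge r\Bigr)\le Ce^{-r^2/(Cs)}.
\end{equation}

\subsection{Harnack's inequality along paths}
The use of control costs to count Harnack chains goes back to \cite{BP}.

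\begin{lemma}\label{L:path}
Let $\gamma:[0,T]\to U$ be admissible, $z=\gamma(0)$ and $S=S_U(\gamma)$.
\begin{enumerate}
\item[(a)] If $S\le1/64$, then $\sqrt T\le2\sqrt S\,\delta_U(z)$, and $\frac12\le\delta_U/\delta_U(z)\le\frac32$ on $\gamma$. In general, $d(z,\cdot)\le e^{C(1+S)}\delta_U(z)$ and $\delta_U\ge e^{-C(1+S)}\delta_U(z)$ on $\gamma$, with $C$ absolute.
\item[(b)] Non-negative solutions in $U$ satisfy $u(\gamma(T))\le e^{C(1+S)}u(z)$.
\item[(c)] If $0<r\le\min\{\sqrt T,\delta_U(\gamma(T))\}$, then
\[
\Pb_z\bigl(\tau_U>T,\ Z_T\in Q_r(\gamma(T))\bigr)\ge e^{-C(1+S)}(r^2/T)^C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $z^{-1}\circ\gamma(s)=(X,Y,-s)$ with $|X|^2\le Ss$ and $|Y|^2\le Ss^3$. If $S\le1/64$, then $d(z,\gamma(s))=\sqrt s$, and \eqref{lipd} gives $T\le S(\delta_U(z)+2\sqrt T)^2$. This proves the first part of (a). For the rest of (a), and for (b), cut $\gamma$ into at most $1+S/\eps$ pieces of action at most $\eps$, where $\eps=1/64$ and $\eps=\eps_0$ respectively. For (b), apply \eqref{har} to each piece.

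For (c), let $U'=U\cap\{t>t_{\gamma(T)}\}$. Let $V(w)$ be the probability that $Z$, started at $w\in U'$, stays in $U$ until its time coordinate equals $t_{\gamma(T)}$ and is then in $Q_r(\gamma(T))$. This is a solution in $U'$. Put $s=r^2/(C(1+S))$. On $[T-s,T]$ we have $|X-X(T)|\le r/4$. Hence \eqref{tail} gives $V(\gamma(T-s))\ge1/2$ if $C$ is large. Since $S_{U'}(\gamma|_{[0,T-s]})\le S+\log(T/s)$, the claim follows from (b).
\end{proof}

\begin{lemma}\label{L:pert}
There is an absolute constant $\eta\in(0,1/2)$ with the following property. Let $\gamma:[0,T]\to\Omega$ be admissible, with $\delta\ge r\ge\sqrt T$ on $\gamma$. If $\ell:=|X_0|+|X_1|+(|Y_0|+|Y_1|)/T\le\eta r$, then
\[
k\bigl(\gamma(0)\circ(X_0,Y_0,0),\ \gamma(T)\circ(X_1,Y_1,0)\bigr)\le C(S(\gamma)+\ell^2/T).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the cubic polynomial with $(\dot\phi,\phi)=(X_0,Y_0)$ at $0$ and $(\dot\phi,\phi)=(X_1,Y_1)$ at $T$. Then $|\phi|/T+|\dot\phi|+T|\ddot\phi|\le C\ell$ with $C$ absolute. The path $\gamma\circ(\dot\phi,\phi,0)$ is admissible. For small $\eta$ we have $\|(\dot\phi,\phi,0)\|\le r/4$, so by \eqref{lipd} the perturbation at most halves $\delta$.
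\end{proof}

The next lemma is a version of results in \cite{CNP,NP,LN}.

\begin{lemma}\label{L:ref}
Every $z\in\Omega$ can be written $z=A^+_{s}(p')=A^-_{s'}(p'')$ with $p',p''\in\partial\Omega$ and $s\approx s'\approx\delta(z)$. There is $\nu=\nu(m,\kappa,M)$ such that every non-negative solution in $\Omega\cap Q_{4\Lambda r}(p)$, $p\in\partial\Omega$, satisfies the following, with all reference points based at $p$:
\begin{gather}
u(A^+_\rho)\le C(r/\rho)^\nu u(A^+_r),\qquad u(A^-_r)\le C(r/\rho)^\nu u(A^-_\rho),\qquad0<\rho\le r,\label{r1}\\
C^{-1}u(A^-_r)\le u(A_r)\le Cu(A^+_r),\label{r2}\\
C^{-1}(\delta(z)/r)^\nu u(A^-_r)\le u(z)\le C(r/\delta(z))^\nu u(A^+_r),\qquad z\in\Omega\cap Q_{r/c}(p).\label{r3}
\end{gather}
\end{lemma}

\begin{proof}
The curves $s\mapsto z\circ(A_s^\pm)^{-1}$ start at $z$. By \eqref{cone} they lie outside $\Omega$ for large $s$, so they meet $\partial\Omega$. This proves the first assertion.

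The remaining ones follow from Lemma \ref{L:path}(b) along paths in $Q_{2\Lambda r}(p)$. The curves $s\mapsto A^\pm_s(p)$, run in the direction of decreasing time, are admissible, and their action between $s=\rho$ and $s=r$ is at most $C\log(r/\rho)$. This gives \eqref{r1}. For \eqref{r2}, take $p=0$, $r=1$, and use the velocity $X(s)=\Lambda(1-2s(1-s))\ee$, $0\le s\le1$. It leads from $A_1^+$ to $A_1$, and also from $A_1$ to $A_1^-$, with bounded action by \eqref{cone}. For the left inequality in \eqref{r3}, follow the curve $A^-_s(p'')$ from $z$ to $A^-_{r/2}(p'')$. If $c$ is large, this point is so close to the curve $A^-_s(p)$ that Lemma \ref{L:pert} joins it to $A^-_r(p)$ with bounded action. The right inequality is proved in the same way.
\end{proof}

By \eqref{r3}, for a suitable $c$,
\begin{equation}\label{base}
\PP_H(p,r)\subset\PP_{CH}(p',r/c)\qquad\text{if }p'\in\Delta_{r/c}(p).
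\end{equation}

\subsection{Boundary estimates}

\begin{lemma}\label{L:decay}
There is $\alpha_0=\alpha_0(m,\kappa,M)>0$ such that, for $p\in\partial\Omega$ and $z\in\Omega\cap Q_r(p)$,
\[
\Pb_z(\tau_{Q_r(p)}<\tau_\Omega)\le C(d(p,z)/r)^{\alpha_0}.
\]
\end{lemma}

\begin{proof}
Let $p=0$ and $z\in\overline{Q_1}$. By \eqref{cone}, a cylinder of radius $1/C$ about $(-\Lambda\ee,0,-2)$ is disjoint from $\Omega$. Join $z$ to its center by an admissible path with $Y$ cubic, and apply Lemma \ref{L:path}(c) in $U=Q_C$. With probability at least $1/C$, $Z$ leaves $\Omega$ before it leaves $Q_C$. Rescale and iterate.
\end{proof}

In particular $\tau_\Omega<\infty$ almost surely. We next quote Theorem 3.3 and Lemmas 9.1, 8.1 and 8.4 of \cite{LN}. They are proved there for all Lipschitz domains and all $A\in\Af(\kappa)$, with no assumption concerning $y_m$. For $u,v\in\PP(p,r)$ and $z\in\Omega\cap Q_{r/c}(p)$,
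\begin{gather}
u(z)\le Cu(A_r^+(p)),\label{carl}\\
v(z)\,u(A_r^-(p))\le Cv(A_r^+(p))\,u(z).\label{comp}
\end{gather}
The Green function is $G(z,w)=\Gamma(z,w)-\int\Gamma(\tilde z,w)\dd\omega(z,\tilde z)$. As a function of $w$ it is a non-negative solution of the adjoint equation in $\Omega\cap\{t<t_z\}$ which vanishes continuously on $\partial\Omega\cap\{t<t_z\}$. If $t_z\ge t_p+c^2\rho^2$, then
\begin{equation}\label{green}
\rho^{4m}G(z,A^+_\rho(p))\le C\omega(z,\Delta_\rho(p)),\qquad\omega(z,\Delta_{\rho/c}(p))\le C\rho^{4m}G(z,A^-_\rho(p)).
\end{equation}
In \cite{LN} these estimates are stated for an equivalent family of balls and a possibly different $\Lambda$. Applying them at a fixed smaller scale and using \eqref{r3}, or its adjoint version, gives the forms above.

Finally, \eqref{carl} and Lemma \ref{L:decay}, applied at the projection of $z$, give
\begin{equation}\label{bh}
u(z)\le C(\delta(z)/r)^{\alpha_0}u(A^+_r(p)),\qquad u\in\PP(p,r),\quad z\in\Omega\cap Q_{r/c}(p).
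\end{equation}

\section{A converse to the Harnack inequality}\label{s:conv}

In the following proposition $\delta^\alpha$ plays the role of a strong barrier in the sense of Ancona \cite{A}.

\begin{proposition}\label{P:conv}
There are $\alpha\in(0,\alpha_0)$ and $\lambda>0$, depending only on $m,\kappa,M$, with the following property. For each $z\in\Omega$ there is a random variable $\Xi$ with $\Eb_z\Xi\le C\delta(z)^\alpha$ such that, $\Pb_z$-almost surely,
\[
\delta(Z_s)^\alpha e^{\lambda k(z,Z_s)}\le\Xi\qquad\text{for all }s<\tau_\Omega\text{ with }Z_s\notin Q_{\delta(z)}(z).
\]
Consequently, for every closed set $F\subset\Omega\setminus Q_{\delta(z)}(z)$,
\begin{equation}\label{hit}
\Pb_z(Z\text{ visits }F\text{ before }\tau_\Omega)\le C\sup_{w\in F}\,(\delta(z)/\delta(w))^\alpha e^{-\lambda k(z,w)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta=\eta/12$. Put $T_0=0$, $z_j=Z_{T_j}$, $r_j=\theta\delta(z_j)$ and
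\[
T_{j+1}=\min\bigl\{T_j+r_j^2,\ \inf\{s>T_j\mid|X_s-X_{T_j}|=r_j\}\bigr\},\qquad W_j=\frac{r_j^2}{T_{j+1}-T_j}\ge1 .
\]
On $[T_j,T_{j+1}]$ we have $d(z_j,Z_s)\le r_j$, and hence $\frac12\le\delta(Z_s)/\delta(z_j)\le2$. By continuity of the trajectories, $T_j\uparrow\tau_\Omega$. By \eqref{tail},
\begin{equation}\label{W}
\Pb_z(W_j>\ell\mid\mathcal F_{T_j})\le Ce^{-\ell/C},
\end{equation}
where $\mathcal F_s$ is the filtration of $Z$.

Let $s\in[T_{j+1},T_{j+2}]$. Then $z_j^{-1}\circ Z_s=(X,Y,-T)$ with $r_j^2/W_j\le T\le5r_j^2$, $|X|\le3r_j$ and $|Y|\le3r_jT$. Lemma \ref{L:pert}, applied to the path $z_j\circ(0,0,-\,\cdot\,)$ with $r=\delta(z_j)/2$, gives $k(z_j,Z_s)\le CW_j$. Therefore
\begin{equation}\label{ksum}
k(z,Z_s)\le C\sum_{i<j}W_i\qquad\text{for }s\in[T_j,T_{j+1}],\quad j\ge1 .
\end{equation}

\smallskip\noindent\textit{Claim: with $\alpha=\alpha_0/4$, there is $n=n(m,\kappa,M)$ such that $\Eb_z\delta(z_n)^{2\alpha}\le\frac1{16}\delta(z)^{2\alpha}$ for all $z\in\Omega$.}

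\smallskip\noindent\textit{Proof of the claim.}
Let $D=\delta(z)+2\sup_{s<\tau_\Omega}d(z,Z_s)$, so that $\delta(z_j)\le D$ for all $j$. Lemma \ref{L:decay} gives $\Pb_z(D>\ell\delta(z))\le C\ell^{-\alpha_0}$. Thus $\Eb_zD^{3\alpha}\le C\delta(z)^{3\alpha}$ for every starting point. Normalize $\delta(z)=1$, and let $\mathcal G$ be the event that $\delta(z_j)\ge\eps$ for all $j\le n$. The strong Markov property at the first $T_j$ with $\delta(z_j)<\eps$ gives
\[
\Eb_z[\delta(z_n)^{2\alpha};\mathcal G^c]\le C\eps^{2\alpha}.
\]
On $\mathcal G$ we have $D^2\ge T_n\ge\theta^2\eps^2\sum_{j<n}W_j^{-1}\ge\theta^2\eps^2n^2/\sum_{j<n}W_j$. By \eqref{W} and Markov's inequality,
\[
\Pb_z(\mathcal G)\le C\ell^{-\alpha_0}+C\ell^2\eps^{-2}n^{-1}\qquad\text{for all }\ell\ge1 .
\]
By H\"older's inequality, $\Eb_z[\delta(z_n)^{2\alpha};\mathcal G]\le C\Pb_z(\mathcal G)^{1/3}$. The claim follows on choosing $\eps$, $\ell$ and $n$, in this order.

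\smallskip
By \eqref{W} we can choose $\lambda_1>0$ with $\Eb_z\exp(2\lambda_1\sum_{j<n}W_j)\le4$ for all $z$. Put
\[
\Xi_j=\delta(z_j)^\alpha\exp\Bigl(\lambda_1\sum_{i<j}W_i\Bigr).
\]
The claim, Cauchy--Schwarz and the strong Markov property give $\Eb_z\Xi_{j+n}\le\frac12\Eb_z\Xi_j$. Also $\Eb_z\Xi_j\le C\delta(z)^\alpha$ for $j<n$. So $\Xi=2\sum_j\Xi_j$ satisfies $\Eb_z\Xi\le C\delta(z)^\alpha$. If $Z_s\notin Q_{\delta(z)}(z)$, then $s>T_1$, and \eqref{ksum} gives the pointwise bound with $\lambda=\lambda_1/C$. Markov's inequality gives \eqref{hit}.
\end{proof}

\section{The backward Harnack inequality}\label{s:back}

\begin{proposition}\label{P:B}
There is $L_0=L_0(m,\kappa,M)$ such that $\mathrm E(L_0)$ implies \textup{(B)} for all $A\in\Af(\kappa)$, with $C_H=C(m,\kappa,M,R,N)H$.
\end{proposition}

\begin{proof}
We may take $p=0$. Let $K\ge N$ be a large constant depending on $m,\kappa,M,R,N$.

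\smallskip\noindent\textit{Claim: suppose that $K\rho<r_0$, $u\in\PP(0,K\rho)$, and $u(A^+_s)\le(s/\rho)^\nu u(A^+_\rho)$ for $\rho\le s\le K\rho$. Then $u(A^+_\rho)\le C(R,N)u(A^-_\rho)$.}

\smallskip\noindent\textit{Proof of the claim.}
Rescale to $\rho=1$. By \eqref{bh} at the scale $2cR^2\le K$,
\begin{equation}\label{growth}
u(w)\le CR^{2\nu}\delta(w)^\alpha u(A_1^+),\qquad w\in\Omega\cap\overline{Q_{R^2}}.
\end{equation}
Start $Z$ at $A_1^+$, and let $w=Z_T$, where $T=\min\{\tau_\Omega,\tau_{Q_{R^2}},R+1\}$. Then $u(A^+_1)=\Eb u(w)$, and $u(w)=0$ unless $w\in\Omega$. Let $w\in\Omega$.

Suppose first that $k(A_1^+,w)\le L_0\log R$. Along a nearly optimal path,
\[
|X|\le\Lambda+\sqrt{(R+1)(L_0\log R+1)}<R^2/2,
\]
because $R\ge L_0$ and $L_0$ is large. Hence $w\in Q_{R^2}$, and so $t_w=-R$. By $\mathrm E(L_0)$, $k(A_1^-,w)\le N$. By Lemma \ref{L:path}(a), a path from $A_1^-$ of action at most $N+1$ stays in $Q_K$ if $K$ is large. Lemma \ref{L:path}(b) gives $u(w)\le e^{CN}u(A_1^-)$.

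Suppose next that $k(A_1^+,w)>L_0\log R$. Since $\|w\|\ge\sqrt R>3\Lambda$, Proposition \ref{P:conv} applies at $w$. Together with \eqref{growth} it gives $u(w)\le CR^{2\nu-\lambda L_0}u(A_1^+)\,\Xi$.

Taking expectations,
\[
u(A_1^+)\le e^{CN}u(A_1^-)+CR^{2\nu-\lambda L_0}u(A_1^+).
\]
Here $C$ does not depend on $L_0$, $R$ or $N$. For $L_0$ large the last term can be absorbed, and the claim follows.

\smallskip
We conclude by the selection of a maximal scale due to Fabes and Safonov \cite{FS}. Let $u\in\PP_H(0,r)$ and $\rho\le r$. Let $\rho_*$ maximize $s^{-\nu}u(A_s^+)$ over $[\rho,r]$. By this choice and \eqref{r1},
\[
\frac{u(A^+_\rho)}{u(A^-_\rho)}\le C\,\frac{u(A^+_{\rho_*})}{u(A^-_{\rho_*})}.
\]
If $\rho_*>r/K$, the last quotient is at most $CK^{2\nu}H$ by \eqref{r1}. Otherwise the claim applies at the scale $\rho_*$.
\end{proof}

\section{Quotients of solutions and the doubling property}\label{s:cons}

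In this section $\LL$ is fixed, and constants may also depend on those in the property assumed. The deductions of (Q) and (D) follow the classical scheme \cite{FGS,FSY,NP,LN}.

If (B) holds and $u\in\PP_H(p,r)$, then \eqref{base} gives
\begin{equation}\label{Bnear}
u(A^+_\rho(p'))\le C_Hu(A^-_\rho(p')),\qquad p'\in\Delta_{r/c}(p),\quad\rho\le r/c .
\end{equation}
With \eqref{carl} and \eqref{r2} we obtain $u\le C_Hu(A_\rho(p'))$ in $\Omega\cap Q_{\rho/c}(p')$, which is the form of (B) stated in \cite{LN}. By \eqref{Bnear}, the following proposition can likewise be applied at every such pair $(p',\rho)$.

\begin{proposition}\label{P:Q}
\textup{(B)} implies \textup{(Q)}, and the estimate in \textup{(Q)} then holds in $\Omega\cap Q_{r/c}(p)$ with $c=c(m,\kappa,M)$.
\end{proposition}

\begin{proof}
Let $f=v/u$, and normalize $f(A_r(p))=1$. By \eqref{comp} and \eqref{r2}, $f\le CH^2$ in $\Omega\cap Q_{r/c}(p)$. Let $p'\in\Delta_{r/c'}(p)$ and $\rho\le r/c'$, with $c'$ large. Let $a$ and $b$ be the infimum and supremum of $f$ in $\Omega\cap Q_{4\Lambda\rho}(p')$. The functions $v-au$ and $bu-v$ belong to $\PP(p',\rho)$. One of them, say $w$, satisfies $w\ge\frac12(b-a)u$ at $A^-_\rho(p')$. By \eqref{comp} and \eqref{Bnear}, $w/u\ge(b-a)/C_H$ in $\Omega\cap Q_{\rho/c}(p')$. Iterating, we find $\sigma=\sigma_H\in(0,\sigma_0]$ with
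\begin{equation}\label{osc}
\operatorname{osc}_{\Omega\cap Q_\rho(p')}f\le C_H(\rho/r)^\sigma .
\end{equation}

Now let $z,z'\in\Omega\cap Q_{r/c''}(p)$, with $c''$ larger still, and let $p'$ be the projection of $z$. If $d(z,z')\ge\delta(z)/8$, use \eqref{osc} with $\rho=Cd(z,z')$. Otherwise, \eqref{r3} and \eqref{Bnear} show that $C_H^{-1}\le u/u(z)\le C_H$ in $Q_{\delta(z)/4}(z)$. Apply \eqref{hol} to $v-f(z)u$ in this cylinder and use \eqref{osc}. This gives
\[
|f(z')-f(z)|\le C_H(d(z,z')/\delta(z))^{\sigma_0}(\delta(z)/r)^\sigma\le C_H(d(z,z')/r)^\sigma.\qedhere
\]
\end{proof}

Let $(\mathrm B^*)$ denote property (B) for $\LL^*$ in $\Omega$, with the roles of $A^+$ and $A^-$ interchanged. Under $\iota$ it becomes (B) in $\Omega^*$ for the reflected operator. All previous estimates have adjoint versions, and we write $\PP^*_H$ for the adjoint classes.

\begin{proposition}\label{P:D}
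\textup{(D)} and $(\mathrm B^*)$ are equivalent.
\end{proposition}

\begin{proof}
Fix $p$ and $r$. Put $z_0=A^+_r(p)$, $g=G(z_0,\cdot)$, $\omega=\omega(z_0,\cdot)$ and $r'=r/(4\Lambda)$. We first check that $g\in\PP^*_C(p,r')$. By \eqref{gauss}, $g(A^-_{r'}(p))\le Cr^{-4m}$. At $w=A^+_{(1-\eps)r}(p)$, with $\eps$ small, \eqref{gauss} gives $\Gamma(z_0,w)\ge C^{-1}\eps^{-2m}r^{-4m}$, while $\Gamma(\cdot,w)\le Cr^{-4m}$ on $\partial\Omega$. So $g(w)\ge r^{-4m}$ for a suitable $\eps=\eps(m,\kappa,M)$. The adjoint version of Lemma \ref{L:path}(b), along the curve $A^+_s(p)$, gives $g(A^+_{r'}(p))\ge C^{-1}r^{-4m}$, as required.

Assume $(\mathrm B^*)$. For $p'\in\Delta_{r/C}(p)$ and $\rho<r/C$, use \eqref{green} and the adjoint versions of \eqref{Bnear} and \eqref{r1}:
\begin{align*}
\omega(\Delta_{2\rho}(p'))&\le C\rho^{4m}g(A^-_{2c\rho}(p'))\le C\rho^{4m}g(A^+_{2c\rho}(p'))\\
&\le C\rho^{4m}g(A^+_\rho(p'))\le C\omega(\Delta_\rho(p')).
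\end{align*}

Conversely, assume (D), and let $\rho/r$ be small. By Lemma \ref{L:ref}, $A^-_\rho(p)=A^+_s(p')$ and $A^+_\rho(p)=A^-_{s'}(p'')$, where $s\approx s'\approx\rho$ and $p',p''\in\Delta_{C\rho}(p)$. By \eqref{green} and a bounded number of applications of (D),
\[
\rho^{4m}g(A^-_\rho(p))\le C\omega(\Delta_s(p'))\le C\omega(\Delta_{s'/c}(p''))\le C\rho^{4m}g(A^+_\rho(p)).
\]
If $u\in\PP^*_H(p,r)$, the adjoint versions of \eqref{r1} and \eqref{comp} show that $u/g$ varies by at most a factor $CH$ in $\Omega\cap Q_{r/c}(p)$. Hence $u(A^-_\rho(p))\le CHu(A^+_\rho(p))$ for small $\rho/r$. The remaining values of $\rho$ are covered by the adjoint version of \eqref{r1}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s:T1}

Propositions \ref{P:B}, \ref{P:Q} and \ref{P:D} show that (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (ii)$\Leftrightarrow$(iv), and they prove the last assertion of the theorem. It remains to prove (iii)$\Rightarrow$(i). The plan is to keep $A=I_m$ near the cheap paths from $A^+_\rho(p)$ to $q$, and elsewhere to choose $A$ so that the diffusion is driven into the boundary.

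\subsection{An absorbing coefficient}
Let $D$ be large and $K=4D$. Choose $\chi\in C_0^\infty((-4,-1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-3,-2]$. Choose $b\in C_0^\infty((-2D,2D))$ with $b\ge0$ and $b(s)=2De^{2(D-s)}$ for $|s|\le D$. Put
\[
a_0(x_m,t)=1+\sum_{i\ge1}\chi(K^{-2i}t)\,b(K^{-i}x_m),\qquad\kappa_0=1+\max b .
\]
The terms have disjoint supports, so $a_0$ is smooth and $1\le a_0\le\kappa_0$. We write $\tau_j=\tau_{Q_{K^j}}$.

\begin{lemma}\label{L:kill}
Given $\beta\ge2$, there is $D=D(m,M,\beta)\ge10\Lambda$ with the following property. Let $0\in\partial\Omega$, $j\ge1$ and $A=\operatorname{diag}(1,\dots,1,a)\in\Af(\kappa_0)$. Suppose that $a=a_0$ in $Q_{K^{j+1}}\setminus F$, where $F$ is closed. Then, for $z\in\Omega\cap\overline{Q_{K^j}}$,
\[
\Pb_z\bigl(\tau_{j+1}<\tau_\Omega,\text{ and }Z\text{ does not visit }F\setminus Q_{K^j}\text{ before }\tau_{j+1}\bigr)\le K^{-\beta}.
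\]
\end{lemma}

\begin{proof}
Rescale by $K^j$, so that $z\in\overline{Q_1}$. Stop $Z$ when it leaves $Q_K$ or visits $F\setminus Q_1$. The component $x$ is $\sqrt2$ times a Brownian motion, and $\mathrm dx_m=\partial_{x_m}a\dd s+\sqrt{2a}\dd B_s$, where $B$ is a Brownian motion. In this proof $C=C(m)$.

Outside an event of probability $Ce^{-D/C}$, we have $|x|\le\sqrt D$ while $t\ge-3$. While $t\ge-1$, we have $a=1$ wherever $|x_m|>1$. So $|x_m|$ can reach $D/2$ during this period only if $\sqrt2B$ oscillates by $D/2-1$ on $[0,2]$. This also has probability at most $Ce^{-D/C}$.

Suppose that $|x_m|\le D/2$ when $t=-1$. From then on $a=1+\chi(t)b(x_m)$ along the stopped trajectory. For $|x_m|\le D$ this gives $\partial_{x_m}a=-2(a-1)$, and hence $\LL e^{x_m}=(2-a)e^{x_m}$. Therefore
\[
\exp\Bigl(x_m+\int(a-2)\dd s\Bigr),
\]
with the integral starting when $t=-1$, is a non-negative local martingale until $|x_m|=D$ or $t=-3$. Its initial value is at most $e^{D/2}$. Its final value is at least $e^{D-2}$ if $x_m=D$. The same is true if $t=-3$, because $a\ge1+2D$ for $t\in[-3,-2]$ and $|x_m|\le D$. These two outcomes have total probability at most $e^{2-D/2}$.

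On the event in the lemma, the only remaining possibility is that $x_m$ reaches $-D$ while $t\ge-3$, with $|x|\le\sqrt D$ and $|x_m|\le D$ up to that moment. The trajectory has then not left $Q_K$, and $[Z]\le C\sqrt D$. For large $D$ it is outside $\Omega$ by \eqref{cone}, which is a contradiction. So the probability in question is at most $Ce^{-D/C}$. This is at most $(4D)^{-\beta}$ for large $D$.
\end{proof}

\subsection{Proof that (iii) implies (i)}
Fix $L\ge2$. We will choose $R\ge L$, and then $N\ge R$. Let $p,\rho,q$ be as in the definition of $\mathrm E(L)$, and normalize $p=0$, $\rho=1$. Then (Q) is available for $r\le R$. Let $\gamma$ be a path from $A_1^+$ to $q$ with $S(\gamma)\le2L\log R$. We must bound $k(A_1^-,q)$ independently of $p,\rho,q$. We write $C_R$ for constants depending only on $m,M,L,R$.

\smallskip\noindent\textit{Step 1: a set from which $q$ is accessible.}
In this step the operator is $\K$. By Lemma \ref{L:path}(a) there is $r=R^{-C_1L}$, with $C_1=C_1(m,M)$, such that $\delta\ge2r/\eta$ on $\gamma$. Let $q'$ be the point of $\gamma$ with $t_{q'}=-R+r^2$, and put $\Sigma=\overline{Q_r(q')}\cap\{t=t_{q'}\}$. On $\Sigma$ we have $\delta\ge r$ and, by Lemma \ref{L:pert}, $k(\cdot,q)\le C_R$.

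For $t_z>t_{q'}$, let $V(z)$ be the probability that the $\K$-diffusion started at $z$ reaches $\Sigma$ before leaving $\Omega$. Put $V=0$ outside $\Omega$. By Lemma \ref{L:path}(c),
\[
V(A_1^+)\ge2\eps,\qquad\text{where }\eps:=R^{-C_2L},\quad C_2=C_2(m,M)\ge1 .
\]
Set $\beta=8C_2L$, and fix $D,K,\kappa_0$ by Lemma \ref{L:kill}. These numbers do not depend on $R$. Let $J$ be the largest integer with $K^{J+2}\le\sqrt R$, and put
\[
Q^*=Q_{K^{J+1}},\qquad F=\overline{Q^*}\cap\{V\ge\eps/2\}.
\]
By Lemma \ref{L:decay}, $V$ is continuous on $\overline{Q^*}$, and $V\le C\delta^{\alpha_0}$ on $\Omega\cap\overline{Q^*}$. Thus $F$ is a compact subset of $\Omega$ on which $\delta\ge1/C_R$. For $w\in F$ we have $\delta(w)\le2\sqrt R/K$, so $\Sigma$ does not meet $Q_{\delta(w)}(w)$. Since $V(w)\ge\eps/2$, \eqref{hit} gives $\inf_\Sigma k(w,\cdot)\le C_R$. Hence $k(w,q)\le C_R$, and
\begin{equation}\label{far}
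k(A_1^-,w)\ge k(A_1^-,q)-C_R,\qquad w\in F .
\end{equation}

\smallskip\noindent\textit{Step 2: the operator.}
Choose $\zeta\in C_0^\infty(\R^{2m+1})$ with $0\le\zeta\le1$, such that $\zeta=0$ on $\overline{Q^*}\cap\{V\ge\eps\}$ and $\zeta=1$ on $\overline{Q^*}\cap\{V\le\eps/2\}$. Put $a=1+\zeta(a_0-1)$ and $A=\operatorname{diag}(1,\dots,1,a)$. Then $A\in\Af(\kappa_0)$, and $a=a_0$ in $Q^*\setminus F$. From now on $Z$ is the diffusion of this operator. For $1\le j\le J$ define
\[
u_j(z)=\Pb_z(\tau_j<\tau_\Omega),\qquad v_j(z)=\Pb_z\bigl(Z\text{ visits }F\setminus Q_{K^j}\text{ before }\min\{\tau_\Omega,\tau_{J+1}\}\bigr).
\]
These are solutions in $\Omega\cap Q_{K^j}$ with $0\le v_j\le u_j\le1$. By Lemma \ref{L:decay} they vanish continuously on $\Delta_{K^j}(0)$.

Put $\pi_j=v_j(A_1^+)$ and $\pi_0=1$. In $Q^*\cap\{V>\eps\}$ we have $\LL V=\K V=0$. Stopping $V(Z_s)$ at the exit from $Q_{K^J}\cap\{V>\eps\}$ gives $2\eps\le\eps+\pi_J$. Thus $\pi_J\ge\eps$.

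\smallskip\noindent\textit{Step 3: choice of a scale.}
We claim that, for $1\le n\le J$,
\begin{equation}\label{last}
u_n(A_1^+)\le\sum_{j=0}^n\pi_jK^{-\beta(n-j-1)}.
\end{equation}
On the event $\tau_n<\tau_\Omega$, let $j\in\{1,\dots,n\}$ be the largest index such that $Z$ visits $F\setminus Q_{K^j}$ during $[0,\tau_n]$. Put $j=0$ if there is no such index. The cases $j=n-1$ and $j=n$ contribute at most $\pi_j$. Let $j\le n-2$. At the first visit to $F\setminus Q_{K^j}$, or at the start if $j=0$, the trajectory is in $Q_{K^{j+1}}$. Afterwards it passes from $\partial Q_{K^i}$ to $\partial Q_{K^{i+1}}$, for $i=j+1,\dots,n-1$, without leaving $\Omega$ or visiting $F\setminus Q_{K^i}$. Lemma \ref{L:kill} and the strong Markov property give \eqref{last}.

Let $n$ maximize $K^{\beta j/2}\pi_j$ over $0\le j\le J$. Comparing with $j=J$ gives
\begin{equation}\label{nlarge}
K^n\ge K^J\eps^{2/\beta}\ge K^{-3}R^{1/4}.
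\end{equation}
In particular $n\ge1$ if $R$ is large. Since $\pi_j\le K^{\beta(n-j)/2}\pi_n$, \eqref{last} gives
\begin{equation}\label{plus}
u_n(A_1^+)\le2K^\beta v_n(A_1^+).
\end{equation}

\smallskip\noindent\textit{Step 4: conclusion.}
Put $r_*=K^n/(4\Lambda)$. Lemma \ref{L:path}(c), applied to the reference curve from $A^-_s$ to $A^-_{2K^n}$, gives
\[
u_n(A^-_s)\ge C^{-1}(s/K^n)^C,\qquad1\le s\le r_*,
\]
with $C=C(m,\kappa_0,M)$. Hence $u=u_n$ and $v=u_n+v_n$ belong to $\PP_H(0,r_*)$ with $H=H(m,M,L)$, and $u_n(A_1^-)\ge1/C_R$. By \eqref{hit} and \eqref{far}, $v_n(A_1^-)\le C_Re^{-\lambda k(A_1^-,q)}$.

Now apply (Q) to $u$ and $v$ at the points $A_1^+$ and $A_1^-$. By \eqref{nlarge} this is allowed when $R$ is large. Since $1\le v/u\le2$, \eqref{nlarge} and \eqref{plus} give
\[
\tfrac12K^{-\beta}\le C_Re^{-\lambda k(A_1^-,q)}+C'R^{-\sigma_H/4}.
\]
By the uniformity in (iii), $C'$ and $\sigma_H$ are independent of $R,p,\rho,q$. Fix $R$ so that the last term is at most $\frac14K^{-\beta}$. Then $k(A_1^-,q)$ is bounded by a number $N$ independent of $p,\rho,q$. This proves $\mathrm E(L)$ and completes the proof of Theorem \ref{T1}.\qed

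\section{Proof of Theorem \ref{T2}}\label{s:T2}

The domain $\Omega^*$ is defined by $\psi(x,-y,-y_m,-t)$. By the last assertion of Theorem \ref{T1}, applied to $\Omega$ and to $\Omega^*$, it is enough to prove the following proposition and take $\mu_0=\eta_1/L_0$. The first step, which matches all coordinates except the last ones, is in the spirit of \cite{NP}.

\begin{proposition}
There is an absolute constant $\eta_1>0$ such that \eqref{one} with $\mu=\eta_1/L$ implies $\mathrm E(L)$, with $R$ and $N$ depending only on $m,M,L$.
\end{proposition}

\begin{proof}
Normalize $p=0$, $\rho=1$, so that \eqref{one} holds for $0<s<N^3$. Let $\gamma$ be a path from $A_1^+$ to $q$ with $S(\gamma)\le2L\log R$. We parametrize all paths by $s=-t$, so $\gamma$ is defined on $[-1,R]$. We construct a path from $A_1^-$ to $q$ whose action is bounded in terms of $m,M,L,R$.

\smallskip\noindent\textit{Step 1: getting above $\gamma$.}
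On $[-1,3]$ the path $\gamma$ satisfies $|X|\le P:=\Lambda+2\sqrt{2L\log R}$ and $|Y|\le5P$. Let $\Pi=C_3P$, with $C_3=C_3(m,M)$ large. Start at $A_1^-$. On $[1,2]$ keep $x=y=0$, and raise $x_m$ linearly from $\Lambda$ to $\Pi$. During this period $0\le y_m\le2x_m$. On $[2,3]$ keep $x_m=\Pi$, and let $y$ be the cubic polynomial which takes $(x,y)=(\dot y,y)$ from $(0,0)$ to its value at $\gamma(3)$. During this period $|x|+|y|\le CP$ and $0\le y_m\le3\Pi$. Thus $x_m\ge2M[z]$ along the whole path, and its action is at most $C\Pi^2$. Its endpoint is
\[
\gamma(3)\circ(\xi\ee,\phi_0\ee,0),\qquad\text{with }\xi,\phi_0\in[\Pi/2,4\Pi].
\]

\smallskip\noindent\textit{Step 2: following $\gamma$.}
Let $\xi'=\xi-\mu\phi_0^{1/3}\ge0$, and solve
\[
\dot\phi=\xi'+\mu\phi^{1/3},\qquad\phi(3)=\phi_0 .
\]
Since $\phi$ is increasing, $\phi(s)\le8\Pi s+\mu s\phi(s)^{1/3}$. Hence $\phi(s)\le C(\Pi s+(\mu s)^{3/2})$. Fix $R\ge L$ so large that $\Pi\le\mu^{3/2}R^{1/4}$. Then, with $C$ absolute,
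\begin{equation}\label{phi}
\phi(s)\le C(\mu s)^{3/2},\qquad\dot\phi(s)\le C\mu^{3/2}s^{1/2},\qquad\sqrt R\le s\le R .
\end{equation}
The path $\tilde\gamma=\gamma\circ(\dot\phi\ee,\phi\ee,0)$, $3\le s\le R$, is admissible and continues the path of Step 1. If $N^3>\phi(R)$, then \eqref{one} gives
\[
h(\tilde\gamma)\ge h(\gamma)+\dot\phi-\mu\phi^{1/3}\ge h(\gamma).
\]
So $\tilde\gamma$ lies in $\Omega$, and its action is bounded in terms of $m,M,L,R$.

\smallskip\noindent\textit{Step 3: landing on $\gamma$.}
Let $\vartheta=1/(1000L)$. The interval $[\sqrt R,R]$ contains at least $(\log R)/(4\vartheta)$ non-overlapping intervals of the form $[s,(1+\vartheta)s]$. On one of them the action of $\gamma$ is at most $8\vartheta L<1/64$. Let $T=\vartheta s$ be its length. By Lemma \ref{L:path}(a), $\delta(\gamma)\ge\sqrt T$ on this interval. By \eqref{phi},
\[
\dot\phi(s)+\phi(s)/T\le C(\mu/\vartheta)^{3/2}\sqrt T\le\eta\sqrt T,
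\]
provided that $\eta_1$ is a small absolute constant. Lemma \ref{L:pert} now joins $\tilde\gamma(s)$ to $\gamma(s+T)$ with bounded action. From there we follow $\gamma$ to $q$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s:T3}

All functions in this section depend only on $(x_m,y_m)$, except for $V$ and $W$. Self-similar solutions of the kind used here are classical in the study of integrated Brownian motion; see \cite{GJW}.

\subsection{Two explicit solutions}
Define
\[
g(\xi)=\frac13\int_\xi^\infty(s-\xi)\,s\,e^{-s^3/9}\dd s .
\]
Then $g''=\frac13\xi e^{-\xi^3/9}$, $g(0)=1$, $g'(0)<0$, and
\begin{equation}\label{ode}
g''+\tfrac13\xi^2g'-\tfrac13\xi g=0 .
\end{equation}
The function $g$ is positive on $[0,\infty)$ and decays rapidly at $+\infty$, together with its derivatives. It is concave on $(-\infty,0]$ and tends to $-\infty$ at $-\infty$. So it has exactly one zero, which we call $-\xi_0$. For $0\le\xi\le12^{1/3}$, Taylor's formula and $e^{4/3}<4$ give
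\[
g(-\xi)\ge1-\frac{\xi^3}3\sum_{j\ge0}\frac{(\xi^3/9)^j}{j!\,(3j+2)(3j+3)}\ge1-4\Bigl(\frac16+\frac2{45}+\frac{e^{4/3}-7/3}{72}\Bigr)>0 .
\]
Hence $\xi_0^3>12$. Define $\psi$ by \eqref{psi}.

We check that $\Omega$ is a Lipschitz domain. Since $\psi\in C^{1/3}(\R)$, it suffices to show that
\[
|\psi(a-s\psi(a))-\psi(a)|\le C|s|^{1/2}\qquad\text{for all }a,s\in\R .
\]
If $|a|\le(2\xi_0|s|)^{3/2}$, then $|s\psi(a)|\le C|s|^{3/2}$, and the H\"older bound suffices. Otherwise $|s\psi(a)|\le|a|/2$, and the mean value theorem gives the bound $C|s||a|^{-1/3}\le C|s|^{1/2}$.

On $\overline\Omega$ put
\[
U=\begin{cases}|y_m|^{1/3}g(x_m/|y_m|^{1/3}),&y_m<0,\\0,&y_m\ge0,\end{cases}\qquad P=x_m^4-12x_my_m .
\]
Points of $\Omega$ with $y_m=0$ have $x_m>0$, so $U$ is smooth in $\Omega$. By \eqref{ode}, $\K U=0$. Moreover $U$ is non-negative, continuous on $\overline\Omega$, and zero on $\partial\Omega$. It satisfies
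\begin{equation}\label{Uref}
U(A^+_\rho)=\rho\,U(A_1^+)>0,\qquad U(A_\rho)=U(A^-_\rho)=0 .
\end{equation}
Also $\K P=0$. Where $y_m\ge0$, the polynomial $P$ is positive in $\Omega$ and vanishes on $\partial\Omega$. Where $y_m<0$ we have $P=|y_m|^{4/3}\xi(\xi^3+12)$, with $\xi=x_m/|y_m|^{1/3}$. This is negative only for $-12^{1/3}<\xi<0$, and there $g(\xi)$ is bounded below by a positive constant. Hence $U+P\ge0$ in $\overline\Omega\cap\overline{Q_{r_1}}$ for some $r_1>0$.

\subsection{Failure of the three properties}
With $\tau=\tau_{Q_{r_1}}$, define
\[
W(z)=\Eb_z[(U+P)(Z_\tau);\ \tau<\tau_\Omega],\qquad V(z)=\omega(z,\partial\Omega\setminus\Delta_1(0)).
\]
By Lemma \ref{L:decay}, both functions belong to $\PP(0,r)$ for small $r$, and $V$ vanishes continuously on $\Delta_1(0)$. Optional stopping gives $W\le U+P$. A trajectory starting in $\Omega\cap\{y_m\ge0\}$ remains in $\{y_m\ge0\}$ until $\tau_\Omega$, because $\dot y_m=x_m>0$ there. So $W=P$ in $\Omega\cap Q_{r_1}\cap\{y_m\ge0\}$, and in particular $W(A^-_r)>0$. By Lemma \ref{L:path}(c), $V(A^-_s)>0$ for every $s>0$.

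Two applications of \eqref{comp} now give
\[
C^{-1}U\le V\le CW\le C(U+P)
\]
near the origin. Together with \eqref{Uref} and the homogeneity of $P$, this proves the stated bounds for $V$. The quotient $(V+U)/V$ equals $1$ at $A^-_\rho$ and is at least $1+1/C$ at $A^+_\rho$, so it has no limit at $0$. For each small $r$, both $V$ and $V+U$ belong to $\PP_H(0,r)$ for some $H$. Thus (B) and (Q) fail in $\Omega$. By Proposition \ref{P:D}, (D) fails in $\Omega^*$.

Finally, let $\ell=\kappa^{-1/2}$. The map $(X,Y,t)\mapsto(\ell X,\ell Y,t)$ transforms $\K$ into the operator with $A=\kappa^{-1}I_m$, and $\psi$ into $\kappa^{-1/3}\psi$. Since $\ell\le1$, it does not increase the Lipschitz constant. The preimages of the new reference points are reference points with $\Lambda$ replaced by $\Lambda/\ell$, and the argument above applies to these without change. Modifying $A$ outside a large compact set, we may take $A\in\Af(\kappa)$. This completes the proof.\qed

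\end{document}
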